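\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}

\title{A Simple Quantum Algorithm for the Chromatic Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimizu and Mori proved that a quantum computer with quantum random access
memory (QRAM) can find the chromatic number of an $n$-vertex graph in time
$O(1.9140^n)$. We give a short proof of their theorem, with running time
$O^*((27/4)^{n/3})=O(1.8899^n)$. It rests on one observation: the classes of
any coloring can be sorted into four groups, each of which has at most two
classes or at most $n/3$ vertices. The proof uses no maximal independent sets,
no branching algorithms and no numerical optimization.
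\end{abstract}

\section{Introduction}
Inclusion--exclusion computes the chromatic number of an $n$-vertex graph in
time $O^*(2^n)$~\cite{bhk}, where $O^*$ hides factors polynomial in $n$.
Grover's search~\cite{grover} over all colorings is much slower than this.
Ambainis et al.~\cite{ambainis} found a better way to use Grover's search for
problems on subsets: tabulate the answers for small sets, store them in QRAM,
and search for a way of cutting the instance into tabulated pieces.
The obstacle in graph coloring is that the pieces must be unions of color
classes, and color classes can be large. Shimizu and Mori overcame it and
obtained, as their main theorem~\cite[Theorem~1]{sm}, running time
$O^*(\gamma^n)$ for $\gamma=2^{37/35}3^{3/7}5^{-9/70}7^{-5/28}=1.9139\ldots$.
We give a simple proof of the following statement, which implies theirs.

\begin{theorem}\label{thm:main}
The chromatic number of an $n$-vertex graph can be computed by a bounded-error
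quantum algorithm with QRAM in time and space
$O^*((27/4)^{n/3})=O(1.8899^n)$.
\end{theorem}

The only result used without proof is quantum minimum finding.

\subsection{Related work}
Shimizu and Mori~\cite{sm} halve the graph twice. Before each cut they remove a
maximal independent set (MIS), so that the cut can be balanced. Their proof
needs Byskov's branching algorithm and extremal bound for MISs of a given
size~\cite{byskov}, a quantum search over the leaves of a branching tree
following F\"urer~\cite{furer}, and a numerical maximization of the exponent.

The closest work is that of Gaspers and Li~\cite{gl}. They solve covering and
partitioning problems in quantum time $O^*((2+c)^{n/2})$ whenever the candidate
sets are enumerated by a suitable $O^*(c^n)$-time branching algorithm.
Enumerating MISs gives $c=3^{1/3}$ and time $O(1.8554^n)$, and this is the
simplest earlier proof of the Shimizu--Mori theorem that we know. It uses a
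classically computed table, two levels of search over cuts, and a third level
of search over the branching tree. With the help of fast algorithms for small
numbers of colors, they improve the time to $O(1.7956^n)$. Both bounds are
better than ours; our contribution is the simpler proof. We keep the table and
the two levels of cuts. We dispense with the third level, and therefore with
the enumeration of MISs, the bound on their number, and the quantum speedup of
branching.

The tools we use are known. The nested search is due to Ambainis et
al.~\cite{ambainis}. The table is computed by the trimmed inclusion--exclusion
of Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{bhkk}. The color classes are
grouped by Graham's longest-processing-time rule for scheduling~\cite{graham}.
The idea of treating parts with few colors by a separate algorithm appears
in~\cite[Appendix~D]{sm} and~\cite{gl}. It also appears in the conditional
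classical algorithm of Bj\"orklund et al.~\cite{bchkp}, who sort the color
classes into three groups and handle four exceptional cases separately.
What we add is Fact~\ref{fa:four} below: with four groups, testing
bipartiteness takes care of every exception.

\subsection{Overview of the quantum algorithm}
Let $G=(V,E)$ have $n$ vertices, and write $\chi(S)$ for the chromatic number
of the subgraph $G[S]$ induced by $S\subseteq V$. Call $S$ \emph{small} if
$|S|\le n/3$. Call $S$ \emph{easy} if it is small or $G[S]$ is bipartite.

\begin{fact}\label{fa:four}
There is a partition of $V$ into four easy sets $V_1,\dotsc,V_4$, some possibly
empty, such that $\chi(V)=\chi(V_1)+\dotsb+\chi(V_4)$.
\end{fact}
\begin{proof}
Start with four empty sets. Go through the classes of an optimal coloring from
largest to smallest, adding each class to a set that currently has the fewest
vertices. If $V_i$ receives $k_i$ classes, then
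$\chi(V)\le\sum_i\chi(V_i)\le\sum_i k_i=\chi(V)$, so equality holds.

If $k_i\le2$, then $G[V_i]$ is bipartite. Otherwise, let $x$ be the size of the
last class added to $V_i$, and let $\ell:=|V_i|-x$. At least two classes, each
of size at least $x$, entered $V_i$ earlier, so $\ell\ge2x$. Just before $V_i$
received its last class, each of the four sets had at least $\ell$ vertices.
Therefore
\[
n\ge4\ell+x\ge3\ell+3x=3|V_i|.\qedhere
\]
\end{proof}

The algorithm first tabulates $\chi$ on the small sets, in time
$O^*((27/4)^{n/3})$. After that, the chromatic number of any easy set is
available in polynomial time. To find the partition of Fact~\ref{fa:four}, an
outer search chooses $V_1\cup V_2$, and two separate inner searches split this
set and its complement. These searches take time $O^*(3^{n/2})$ however
unbalanced the partition is.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation, computes the table and recalls the
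quantum tools. Section~\ref{sec:chr} gives the algorithm and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}
\subsection{Definitions and notations}\label{subsec:def}
We take $V=\{1,\dotsc,n\}$ with $n\ge1$. A set of vertices is
\emph{independent} if it contains no edge; this includes the empty set.
Thus $\chi(S)$ is the least number of independent sets with union $S$.
In particular $\chi(\varnothing)=0$, $\chi(S)\le|S|$ and
$\chi(S\cup T)\le\chi(S)+\chi(T)$. An algorithm has \emph{bounded error} if it
is correct with probability at least $2/3$ on every input.

In tables and searches, the $s$-element subsets of $V$ are numbered
$1,\dotsc,\binom ns$ in lexicographic order. The first $\binom{n-1}{s-1}$ of
them are those containing vertex~$1$, and recursing on this rule converts
between a set and its number in polynomial time. When we search over all
subsets of a given set $S$, we index them by $|S|$-bit strings.

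\subsection{Known classical algorithm for small induced subgraphs}
\begin{lemma}[Bj\"orklund et al.~\cite{bhkk,bhk}]\label{lem:table}
A deterministic algorithm computes $\chi(S)$ for all small sets $S$ in total
time $O^*((27/4)^{n/3})$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the family of small sets. Since
$|\mathcal D|\,2^{2n/3}\le\sum_{S\subseteq V}2^{n-|S|}=3^n$, we have
$|\mathcal D|\le(27/4)^{n/3}$. Let $a(X)$ be the number of independent subsets
of $X$, and for $1\le k\le n$ put
\[
c_k(S):=(-1)^{|S|}\sum_{X\subseteq S}(-1)^{|X|}a(X)^k.
\]
Here $a(X)^k$ counts the $k$-tuples of independent subsets of $X$. A tuple with
union $U\subseteq S$ contributes
$\sum_{U\subseteq X\subseteq S}(-1)^{|S\setminus X|}$ to $c_k(S)$, which is $1$
if $U=S$ and $0$ otherwise. So for $S\ne\varnothing$, the value $\chi(S)$ is the
least $k$ with $c_k(S)>0$.

For any $f\colon\mathcal D\to\mathbb Z$, Yates's method computes the sums
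$\sum_{X\subseteq S}f(X)$ for all $S\in\mathcal D$ with at most $n|\mathcal D|$
additions. Namely, put $f_0:=f$, and for $j=1,\dotsc,n$ and $S\in\mathcal D$ put
\[
f_j(S):=\begin{cases}
f_{j-1}(S)+f_{j-1}(S\setminus\{j\})&\text{if }j\in S,\\
f_{j-1}(S)&\text{otherwise.}
\end{cases}
\]
By induction, $f_j(S)$ is the sum of $f(X)$ over all $X\subseteq S$ with
$S\setminus X\subseteq\{1,\dotsc,j\}$, so $f_n$ gives the required sums.
Apply this to the indicator function of independence to obtain $a$, and then to
$(-1)^{|X|}a(X)^k$ for each $k$ to obtain $c_k$. All the integers involved have
$O(n^2)$ bits.
\end{proof}

\subsection{Grover's search}
We use Grover's search in the following standard form.

\begin{theorem}[D\"urr and H{\o}yer~\cite{dh}]\label{thm:min}
Let $N\le2^n$, and suppose that a bounded-error quantum algorithm evaluates
$f\colon\{1,\dotsc,N\}\to\{0,\dotsc,n\}$ in time $\tau$. Then $\min_x f(x)$ can
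be computed in quantum time $O^*(\sqrt N\,\tau)$ with error probability at most
$1/(6n)$.
\end{theorem}

The statement in~\cite{dh} has $O(\sqrt N)$ exact queries and success
probability $1/2$. To get the form above, repeat that algorithm $O(n)$ times
and keep the least value. Implement each query by computing the majority answer
of $O(n)$ evaluations, copying it, and uncomputing. With a large enough
constant, this is within $2^{-Cn}$ in norm of an exact query for any prescribed
$C$, and these errors at worst add up over the $O(n2^{n/2})$ queries.

\subsection{QRAM}
As in~\cite{ambainis,sm}, a table $W$ stored in QRAM~\cite{glm} can be read in
superposition: the map $|i\rangle|y\rangle\mapsto|i\rangle|y\oplus W[i]\rangle$
takes time polynomial in the lengths of $i$ and $y$. We store only the table of
Lemma~\ref{lem:table}, which is classical and does not change during the
searches.

\section{Quantum algorithm for the chromatic number problem}\label{sec:chr}
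For $S\subseteq V$, define
\[
w(S):=\begin{cases}\chi(S)&\text{if $S$ is easy,}\\
|S|&\text{otherwise.}\end{cases}
\]
Then $\chi(S)\le w(S)\le|S|$. Given the table, $w(S)$ is computable in
polynomial time. If $S$ is small, we look it up. If not, we return $1$ when
$G[S]$ has no edge, $2$ when it has an edge and is bipartite, and $|S|$
otherwise. Algorithm~\ref{alg:chr} minimizes the sum of $w$ over the partitions
of $V$ into four sets.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{Chromatic}{$G$}
\State Compute $\chi(S)$ for all small $S$ by Lemma~\ref{lem:table}, and store
the values in QRAM
\For{$s=\lceil n/2\rceil,\dotsc,n$}
\State $m_s\gets\min_{S\subseteq V,\,|S|=s}
\bigl(\textsc{Split}(S)+\textsc{Split}(V\setminus S)\bigr)$\label{line:outer}
\EndFor
\State \Return the least of the numbers $m_s$
\EndFunction
\Statex
\Function{Split}{$S$}
\State \Return $\min_{T\subseteq S}\bigl(w(T)+w(S\setminus T)\bigr)$
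\label{line:inner}
\EndFunction
\end{algorithmic}
\caption{Computing $\chi(V)$. The minima in lines~\ref{line:outer}
and~\ref{line:inner} are found by Theorem~\ref{thm:min}.}
\label{alg:chr}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that all minima are computed correctly. In any partition of $V$
into $V_1,\dotsc,V_4$, one of $V_1\cup V_2$ and $V_3\cup V_4$ has at least $n/2$
vertices and can serve as $S$ in line~\ref{line:outer}. So the output is the
minimum of $\sum_i w(V_i)$ over all such partitions. Each of them satisfies
$\sum_i w(V_i)\ge\sum_i\chi(V_i)\ge\chi(V)$, and the partition of
Fact~\ref{fa:four} gives equality in both places. The output is therefore
$\chi(V)$.

Now fix $s\ge n/2$. By Theorem~\ref{thm:min}, each of the two calls to
\textsc{Split} in line~\ref{line:outer} takes time $O^*(2^{s/2})$ and errs with
probability at most $1/6$, so their sum is evaluated with bounded error.
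By Theorem~\ref{thm:min} again, $m_s$ is found with error probability at most
$1/(6n)$ in time
\[
O^*\left(\sqrt{\binom ns2^s}\right)=O^*(3^{n/2}),
\]
because $\binom ns2^s$ is one term in the expansion of $(1+2)^n$. There are at
most $n$ values of $s$, so the whole algorithm errs with probability at most
$1/6$. Including the table, its time, and hence its space, is
\[
O^*\bigl((27/4)^{n/3}+3^{n/2}\bigr)=O^*\bigl((27/4)^{n/3}\bigr).\qedhere
\]
\end{proof}

The table costs more than the searches, but the threshold $n/3$ in
Fact~\ref{fa:four} cannot be lowered. In a complete $9$-partite graph with
equal parts, a partition with $\sum_i\chi(V_i)=9$ splits none of the nine
parts. Some $V_i$ then contains three of them, so it has at least $n/3$
vertices and $G[V_i]$ is not bipartite.

\end{document}
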